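\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{corInt}[thmInt]{Corollary}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{construction}[prop]{Construction}

\newcommand{\ct}{\mathscr{T}}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\cb}{\mathscr{B}}
\newcommand{\cu}{\mathscr{U}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\tsb}{\ct^{\mathrm{sb}}}
\newcommand{\tsbb}{\ct^{\mathrm{sb},b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fF}{\mathsf{F}}
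\newcommand{\fU}{\mathsf{U}}
\newcommand{\fY}{\mathsf{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\ogen}[1]{\overline{\langle G\rangle}^{[#1]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{The ascent of uniqueness for enhancements of triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weakly approximable triangulated category has ten natural subcategories. We determine exactly along which of their inclusions uniqueness of enhancements always passes from the smaller category to the larger one. The answer is the same for nonlinear enhancements and over every nonzero ground ring. The positive part needs no coherence or boundedness hypothesis, and it includes the pseudo-compact objects, which answers a question of Canonaco, Neeman and Stellari. In particular, the pseudo-coherent complexes on a quasi-compact and quasi-separated scheme have a unique enhancement. We also show that the orthogonality hypothesis in the theorem of these authors cannot be removed.
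\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A triangulated category may have several inequivalent enhancements, and proving that it has only one is often hard. Once this has been done for one category, one would like to deduce it for the categories that can be built from it.

The basic example comes from a ring $R$. Consider the inclusions
\[
\mathbf{K}^b(\mathrm{proj}\text{--}R)\subset\mathbf{K}^-(\mathrm{proj}\text{--}R)\subset\D(\mathrm{Mod}\text{--}R).
\]
The largest category is generated from the smallest by cones and coproducts, and any enhancement sees both operations. Thus uniqueness passes from the smallest to the largest. This argument misses the category in the middle. Its objects are homotopy colimits of perfect complexes, but the coproducts which define these homotopy colimits lie outside it, where its enhancements say nothing.

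The general setting for such questions is that of a weakly approximable triangulated category $\ct$; the definitions are recalled in Section~\ref{sub:natural}. We call \emph{principal} the seven subcategories that occur in
\begin{equation}\label{eq:incl}
\ct^c\subset\ct^-_c\subset\ct^-\subset\ct,\qquad
\ct^c\subset\tsb\subset\ct^-,\qquad
\ct^b\subset\ct^-,\qquad
\ct^b\subset\ct^+\subset\ct.
\end{equation}
The three categories in the example are $\ct^c$, $\ct^-_c$ and $\ct$. The \emph{natural} subcategories are the principal ones together with
\[
\ct^{c,b}=\ct^c\cap\ct^b,\qquad\ct^b_c=\ct^-_c\cap\ct^b,\qquad\tsbb=\tsb\cap\ct^b.
\]
The \emph{natural inclusions} are those in \eqref{eq:incl}, their intersections with $\ct^b$, the inclusions $\ca\cap\ct^b\subset\ca$, and all composites. We say that \emph{uniqueness ascends} along $\ca\subset\cb$ if the following implication holds: when $\ca$ has a unique enhancement, $\cb$ has at most one.

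Canonaco, Neeman and Stellari \cite[Theorem 6.3.3]{CNS26} proved that uniqueness ascends under the following assumptions. Either
\begin{enumerate}
\item[(a)] $\ct$ is coherent, and $\ca,\cb\notin\{\ct^{c,b},\tsbb\}$; or
\item[(b)] $\ct^c\subset\ct^b_c$, and ${}^\perp(\ct^b_c)\cap\ct^-_c=\{0\}$ in case $\ca=\ct^b_c$.
\end{enumerate}
In both cases they exclude $\cb=\ct^-_c$, and they ask \cite[Question 6.3.5]{CNS26} whether uniqueness ascends from $\ct^c$ to $\ct^-_c$.

\subsection*{The results}

Our first result answers this question, and does without (a) and (b).

\begin{thmInt}\label{thm:A}
For $i=1,2$, let $\ct_i$ be weakly approximable, and let $\ca_i\subset\cb_i$ be matching natural inclusions of principal subcategories. Let $\bB_i$ be any enhancement of $\cb_i$, and let $\bA_i\subset\bB_i$ be the induced enhancement of $\ca_i$. Then restriction gives a bijection from the isomorphism classes of equivalences $\bB_1\to\bB_2$ to those of equivalences $\bA_1\to\bA_2$.

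For every such inclusion other than $\ct^b\subset\ct^-$, $\ct^b\subset\ct$ and $\ct^+\subset\ct$, weak approximability can be replaced by the existence of a compact generator $G$ with $\Hom(G,\Sigma^nG)=0$ for $n\gg0$.
\end{thmInt}

With $\ct_1=\ct_2$, this shows that uniqueness ascends. More generally, if $\ca_1\cong\ca_2$ has a unique enhancement and both $\cb_i$ have enhancements, then $\cb_1\cong\cb_2$. This extends \cite[Theorem 6.4.1]{CNS26} in the same way. The proof also gives a formula for $\bB_i$ in terms of $\bA_i$.

For weakly approximable categories, the cases of Theorem~\ref{thm:A} that avoid $\ct^-_c$ are essentially contained in \cite[Propositions 3.2.9, 5.2.1, 5.2.2 and 7.3.2]{CNS26}, and we follow that paper in using Cauchy sequences and restricted Yoneda functors. Completions of this kind are also studied, for a given stable $\infty$-category, by Nikolaus and P\"utzst\"uck \cite{NP}. The additional ingredient here is Lemma~\ref{lem:key}. It says that a sequential homotopy colimit formed in $\ct$ is a true colimit in \emph{every} enhancement of a subcategory that contains it and its terms.

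Our second result is that no further inclusion can be added.

\begin{thmInt}\label{thm:B}
Work either with nonlinear enhancements, or with enhancements linear over a fixed nonzero commutative ring. Let $\ca\subset\cb$ be a natural inclusion between two different members of the list of ten subcategories. Then uniqueness ascends along $\ca\subset\cb$ for every weakly approximable $\ct$ if and only if $\ca$ is principal.
\end{thmInt}

The counterexamples come from Hochschild classes of a function field, an idea due to Rizzardo and Van den Bergh \cite{RV} and developed by Rizzardo, Symons and Van den Bergh \cite{RSV}. Their constructions use finite global dimension or directedness. We instead place the deformation in the socle of an algebra, which lets us treat all of its modules at once.

For $\ca=\ct^b_c$ some hypothesis is therefore needed. Under (a) or (b) we can again admit $\cb=\ct^-_c$; see Corollary~\ref{cor:bc}. One might hope that $\ct^c\subset\ct^b_c$ is enough by itself, but it is not.

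\begin{thmInt}\label{thm:C}
Let $\KK=\mathbb{F}_2[x]/(x^2)$. There is a $\KK$-linear weakly approximable triangulated category $\ct$ with $\ct^c\subset\ct^b_c$ such that $\ct^b_c$ has a unique $\KK$-linear enhancement, while each principal subcategory has at least two.
\end{thmInt}

The example uses two linear structures on one stable $\infty$-category, in the spirit of the topological equivalences of Dugger and Shipley \cite{DS}. We do not decide whether such an example exists over a field or for nonlinear enhancements.

\subsection*{Applications}

The uniqueness results for rings, schemes and spectra in \cite[Section 7.1]{CNS26} leave out the following categories, which Theorem~\ref{thm:A} covers.

\begin{corInt}\label{cor:D}
The following have unique enhancements, in the linear and in the nonlinear sense:
\begin{enumerate}
\item[\rm(i)] the category $\D^p_{\mathrm{qc}}(X)$ of pseudo-coherent complexes on a quasi-compact and quasi-separated scheme $X$;
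\item[\rm(ii)] the category $\mathbf{K}^-(\mathrm{proj}\text{--}R)$, for any ring $R$.
\end{enumerate}
The homotopy category of bounded below spectra with finitely generated homotopy groups has a unique nonlinear enhancement.
\end{corInt}

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} collects what we need about the natural subcategories. Theorem~\ref{thm:A} and Corollary~\ref{cor:D} are proved in Section~\ref{sec:completion}, Theorem~\ref{thm:B} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:C} in Section~\ref{sec:orth}.

\subsection*{Notation}

An \emph{enhancement} of $\cb$ is a stable $\infty$-category $\bB$ with a triangle equivalence from its homotopy category to $\cb$. We use this equivalence as an identification. In the $\KK$-linear setting all categories and functors are $\KK$-linear, and one may use dg categories instead. The enhancement is \emph{unique} if one exists and any two such $\bB$ are equivalent. Mapping spectra are written $\map$, and derived endomorphism algebras $\REnd$. The Ind-completion of a large category is formed in a larger universe. Gradings are cohomological, and modules are right modules.

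\section{Preliminaries on the natural subcategories}\label{sec:prelim}

We recall the definitions, and then check that the inclusions \eqref{eq:incl} are preserved by triangle equivalences.

\subsection{The definitions}\label{sub:natural}

Let $\ct$ be a triangulated category with coproducts and a compact generator $G$. Put $H^i(X)=\Hom(G,\Sigma^iX)$. Let $\ogen{m,n}$ be the closure of $\{\Sigma^{-i}G: m\le i\le n\}$ under coproducts, extensions and direct summands. By \cite{AJS} there is a $t$-structure with
\[
\ct^{\le0}=\ogen{-\infty,0},\qquad\ct^{\ge0}=\{X: H^i(X)=0\text{ for }i<0\}.
\]
It defines $\ct^-$, $\ct^+$ and $\ct^b$. The compact objects form $\ct^c$, and $\tsb=\bigcup_n\ogen{-n,n}$. An object is \emph{pseudo-compact}, that is it lies in $\ct^-_c$, if for every $n$ it receives a map from a compact object with cone in $\ct^{\le-n}$. None of these subcategories depends on $G$.

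Throughout the paper we assume
\begin{equation}\tag{$*$}
H^i(G)=0\quad\text{for }i\gg0.
\end{equation}
Then $H^i(\ct^{\le0})=0$ for $i\gg0$, and $\ct^-_c$ is thick \cite{N2}. The category $\ct$ is \emph{weakly approximable} if, in addition, there is an $n$ such that every object of $\ct^{\le0}$ receives a map from an object of $\ogen{-n,n}$ with cone in $\ct^{\le-1}$. It is moreover \emph{coherent} if there is an $n$ such that every object of $\ct^-_c$ has a map to an object of $\ct^b_c\cap\ct^{\ge0}$ with fibre in $\ct^{\le n}$.

We use two known facts.
\begin{enumerate}
\item[(F1)] The category $\ct^c\cap\ct^{\le0}$ is the closure of $\{\Sigma^iG:i\ge0\}$ under extensions and summands \cite[Proposition 1.9]{N1}.
\item[(F2)] If $\ct$ is weakly approximable, there is an $N$ such that every $X$ with $H^{>0}(X)=0$ lies in $\ct^{\le N}$ \cite[Lemma 3.9(iv)]{BNP}.
\end{enumerate}

A dg algebra $A$ is \emph{connective} if $H^{>0}(A)=0$. In that case $\D(A)$ is weakly approximable with $G=A$. A module is pseudo-compact exactly when it has a semifree resolution whose generators are bounded above and finite in number in each degree. For connective $A$ and $A'$, this description and the bar resolution give:
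\begin{enumerate}
\item[(P1)] If an $A$-$A'$-bimodule $N$ is pseudo-compact over $A'$, then $-\Lotimes_AN$ preserves pseudo-compact modules.
\item[(P2)] If $A\to A'$ makes $A'$ pseudo-compact over $A$, then an $A'$-module is pseudo-compact if and only if it is pseudo-compact over $A$.
\end{enumerate}

\subsection{Invariance under triangle equivalences}

For weakly approximable categories the next lemma is due to Canonaco, Neeman and Stellari \cite{CNS24,CNS26}. We give a proof, partly following theirs, because we only assume $(*)$.

\begin{lemma}\label{lem:inv}
Let $\ca_i\subset\cb_i\subset\ct_i$ be matching natural inclusions of principal subcategories. Every triangle equivalence $F\colon\cb_1\to\cb_2$ restricts to an equivalence $\ca_1\to\ca_2$. If $\cb_i$ is $\ct_i^b$ or $\ct_i^+$, then $F$ and $F^{-1}$ preserve the $t$-structures up to a bounded shift.
\end{lemma}

\begin{proof}
An object $X\in\ct^-_c$ is compact if and only if, for each $Y\in\ct^-_c$, we have $\Hom(X,\Sigma^nY)=0$ for $n\gg0$. Necessity follows from $(*)$. For sufficiency, choose triangles $E_n\to X\to D_n$ with $E_n\in\ct^c$ and $D_n\in\ct^{\le-2n}$. The object $Y=\coprod_{n\ge1}\Sigma^{-n}D_n$ is pseudo-compact. Hence $X\to D_n$ vanishes for large $n$, and $X$ is a summand of $E_n$.

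Next let $\cb$ be $\tsb$, $\ct^-$ or $\ct$. The summands of a given object of $\cb$ all lie in one subcategory $\ogen{m,n}\subset\cb$. So a coproduct which exists in $\cb$ is also a coproduct in $\ct$. Let $\cb^c$ consist of the objects that are compact with respect to these coproducts; then $\ct^c\subset\cb^c$.

Consider the $Y\in\cb$ such that every map from an object of $\cb^c$ to $Y$ factors through $\ct^c$. They include the shifts of $G$, and are closed under coproducts and summands. They are also closed under extensions $Y'\to Y\to Y''$. Indeed, given $X\to Y$ with $X\in\cb^c$, factor $X\to Y''$ through a compact $D''$. The fibre $X'$ of $X\to D''$ maps to $Y'$ through a compact $D'$. Then $X\to Y$ factors through the homotopy pushout of $X\leftarrow X'\to D'$, which is an extension of $D''$ by $D'$. Thus every $Y$ has the property, and identity maps give $\cb^c=\ct^c$. The other principal subcategories of $\cb$ are defined inside $\cb$ in terms of a generator of $\ct^c$, so they are preserved too.

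If $\cb_i=\ct_i^b$, the objects of the heart have uniformly bounded images under $F$. This is because any countable family of them consists of summands of a single bounded object, its coproduct. If $\cb_i=\ct_i^+$, the same argument gives $F(\ct_1^{\ge0})\subset\ct_2^{\ge-N}$ for some $N$. Apply this also to $F^{-1}$ and take left orthogonals to get the remaining assertions.
\end{proof}

\section{Completing an enhancement}\label{sec:completion}

In this section $\ct$ satisfies $(*)$, and is not assumed to have an enhancement. We first produce limits and colimits in an enhancement of a subcategory, and then use them to identify that enhancement.

\subsection{Sequences in an arbitrary enhancement}

\begin{lemma}\label{lem:key}
Let $\cb\subset\ct$ be a full triangulated subcategory, and let $\bB$ be an enhancement of $\cb$.
\begin{enumerate}
\item[\rm(i)] A diagram $X_1\to X_2\to\cdots\to X$ in $\bB$ is a colimit diagram if $\colim H^i(X_m)\to H^i(X)$ is bijective for all $i$.
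\item[\rm(ii)] A diagram $X\to\cdots\to X_2\to X_1$ in $\bB$ is a limit diagram if, for each $i$, the map $H^i(X)\to H^i(X_m)$ is bijective for $m\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z_m$ be the cofibre of $X_m\to X$ in $\bB$. The triangles $X_m\to X\to Z_m$ form a sequence of distinguished triangles in $\ct$, so $\colim H^i(Z_m)=0$ for all $i$. Now form $\coprod Z_m$ in $\ct$. Its endomorphism $\mathrm{id}-\mathit{shift}$ is bijective on every $H^i$, and is therefore invertible. For $Y\in\cb$ and $j\in\ZZ$, it follows that $\mathrm{id}-\mathit{shift}$ is bijective on
\[
\prod_m\Hom_\cb(Z_m,\Sigma^jY)=\pi_{-j}\prod_m\map_\bB(Z_m,Y).
\]
This says that $\lim\map_\bB(Z_m,Y)=0$. Hence $\map_\bB(X,Y)\simeq\lim\map_\bB(X_m,Y)$.

(ii) The category $\ct$ has products, by Brown representability. Let $Z_m$ be the fibre of $X\to X_m$ in $\bB$. For each $i$ we have $H^i(Z_m)=0$ for $m\gg0$, so $\mathrm{id}-\mathit{shift}$ is invertible on $\prod Z_m\in\ct$. As before, $\lim\map_\bB(Y,Z_m)=0$ for all $Y\in\cb$.
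\end{proof}

Such diagrams can be lifted from $\cb$. A sequence lifts one arrow at a time. A compatible family of maps $X_m\to X$ then lifts because $\pi_0\lim\map(X_m,X)\to\lim\Hom(X_m,X)$ is surjective. The same holds for towers.

\subsection{Reconstruction}

For a full stable subcategory $\bA\subset\bB$, let $\fY\colon\bB\to\Ind(\bA)$ be the restricted Yoneda functor $X\mapsto\map(-,X)|_\bA$. Call $X\in\bB$ \emph{good} if $\map(X,Y)\to\map(\fY X,\fY Y)$ is an equivalence for all $Y\in\bB$. The good objects form a thick subcategory containing $\bA$. They are closed under all colimits that $\fY$ preserves.

\begin{prop}\label{prop:compact}
Let $\cb$ be one of $\ct^-_c$, $\tsb$, $\ct^-$ and $\ct$. Let $\bB$ be an enhancement of $\cb$, let $\bS\subset\bB$ correspond to $\ct^c$, and let $\cu$ be the homotopy category of $\Ind(\bS)$. Then $\fY\colon\bB\to\Ind(\bS)$ is fully faithful. Its essential image is given by $\cu^-_c$, $\cu^{\mathrm{sb}}$, $\cu^-$ or $\cu$ respectively.
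\end{prop}

\begin{proof}
We have $\cu^c=\ct^c$ and $H^i(\fY X)=H^i(X)$. Therefore $\fY$ preserves the colimits of Lemma~\ref{lem:key}(i), and also the coproducts of $\ct$ that lie in $\cb$.

Suppose that $\cb=\ct^-_c$. Call a sequence $X_1\to X_2\to\cdots$ in $\ct^c$ \emph{Cauchy} if, for every $n$, the cone of $X_m\to X_{m+1}$ lies in $\ct^{\le-n}$ for $m\gg0$. By (F1), this notion is the same in $\ct$ and in $\cu$.

In either category, the pseudo-compact objects are exactly the homotopy colimits of Cauchy sequences. Indeed, given $X\in\ct^-_c$, condition $(*)$ allows us to choose triangles $X_m\to X\to D_m$ with $X_m$ compact, $D_m\in\ct^{\le-m}$ and $\Hom(X_m,D_{m+1})=0$. Each $X_m\to X$ then factors through $X_{m+1}$, and this gives the required sequence. Conversely, let $X$ be the homotopy colimit of a sequence whose successive cones lie in $\ct^{\le-n}$ from the index $m$ onwards. The Milnor sequence gives $\Hom(X,W)=\Hom(X_m,W)$ for $W\in\ct^{\ge-n+2}$. So the cone of $X_m\to X$ lies in $\ct^{\le-n+1}$.

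Now take any Cauchy sequence, let $X\in\ct^-_c$ be its homotopy colimit in $\ct$, and lift the diagram to $\bB$. By Lemma~\ref{lem:key}, $X$ is its colimit in $\bB$, and $\fY X$ is its colimit in $\Ind(\bS)$. Thus $X$ is good. As the sequence varies, $X$ runs over all of $\ct^-_c$ and $\fY X$ runs over all of $\cu^-_c$.

The other three cases are standard. Here $\cb$ is a union of subcategories $\ogen{m,n}$, with $m$ and $n$ possibly infinite. These consist of good objects, so $\fY$ is fully faithful. The essential image of $\ogen{m,n}$ lies in the corresponding subcategory of $\cu$. It contains the generators and is closed under coproducts, extensions and summands, so the two are equal.
\end{proof}

\begin{remark}\label{rmk:bc}
If $\ct^c\subset\ct^b_c$, the argument for $\ct^-_c$ also applies to $\cb=\ct^b_c$. One keeps only the Cauchy sequences for which $\colim H^*(X_m)$ is bounded, and the image is $\cu^b_c$. In particular uniqueness ascends from $\ct^c$ to $\ct^b_c$, as in \cite[Lemma 6.3.1]{CNS26}.
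\end{remark}

\begin{prop}\label{prop:bounded}
Let $\bB$ be an enhancement of $\cb$, and let $\bA\subset\bB$ correspond to $\ct^b$.
\begin{enumerate}
\item[\rm(i)] If $\cb=\ct^+$, then $\fY\colon\bB\to\Ind(\bA)$ is fully faithful. Its image consists of the colimits of the sequences in $\bA$ whose successive cones eventually lie in each $\ct^{\ge n}$.
\item[\rm(ii)] If $\cb=\ct^-$ and $\ct$ is weakly approximable, then $\fY\colon\bB^{\mathrm{op}}\to\Ind(\bA^{\mathrm{op}})$ is fully faithful. Its image consists of the objects defined by the towers in $\bA$ whose successive fibres eventually lie in each $\ct^{\le-n}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $X$ be the homotopy colimit in $\ct$ of such a sequence. Computing $H^*$ shows that the cones of $X_m\to X$ eventually lie in each $\ct^{\ge n}$. Thus $X\in\ct^+$. Every bounded object is left orthogonal to some $\ct^{\ge n}$, so $\fY X=\colim\fY X_m$. By Lemma~\ref{lem:key}(i), $X$ is good. Every object of $\ct^+$ arises in this way from its truncations.

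(ii) Let $X$ be the homotopy limit in $\ct$ of such a tower, and fix $n$. By $(*)$ and the Milnor sequence, for $m\gg0$ we have $H^i(X)=H^i(X_m)$ for all $i\ge-n$. By (F2), the fibres of $X\to X_m$ eventually lie in each $\ct^{\le-n}$. Now argue dually to (i), using Lemma~\ref{lem:key}(ii).
\end{proof}

\subsection{Extending equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Restriction is well defined by Lemma~\ref{lem:inv}. First consider an inclusion treated in Proposition~\ref{prop:compact} or~\ref{prop:bounded}, passing to opposite categories for $\ct^b\subset\ct^-$. Let $\varphi\colon\bA_1\to\bA_2$ be an equivalence. Then $\Ind(\varphi)$ takes the image of $\fY_1$ onto the image of $\fY_2$. In Proposition~\ref{prop:compact} this holds because the image does not depend on the compact generator. In Proposition~\ref{prop:bounded} it holds by the last assertion of Lemma~\ref{lem:inv}. Hence $\varphi$ extends to an equivalence $\bB_1\to\bB_2$. Any equivalence $\psi$ extending $\varphi$ satisfies $\fY_2\circ\psi\simeq\Ind(\varphi)\circ\fY_1$, so it is determined by $\varphi$.

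For natural inclusions $\ca\subset\cb\subset\mathscr{C}$, bijectivity of two of the three restriction maps implies bijectivity of the third. Taking $\ca=\ct^c$ settles all the inclusions among $\ct^-_c$, $\tsb$, $\ct^-$ and $\ct$. Then $\ct^b\subset\ct^-\subset\ct$ settles $\ct^b\subset\ct$, and $\ct^b\subset\ct^+\subset\ct$ settles $\ct^+\subset\ct$. Weak approximability entered only through Proposition~\ref{prop:bounded}(ii).
\end{proof}

\begin{corollary}\label{cor:bc}
Let $\ct$ be weakly approximable. Assume that $\ct$ is coherent, or that $\ct^c\subset\ct^b_c$ and ${}^\perp(\ct^b_c)\cap\ct^-_c=\{0\}$. Then uniqueness ascends from $\ct^b_c$ to $\ct^-_c$.
\end{corollary}

\begin{proof}
Under either assumption, the equivalence classes of enhancements of $\ct^b_c$ and of $\ct^c$ are in bijection \cite[Lemmas 6.3.1 and 6.3.2]{CNS26}. Apply Theorem~\ref{thm:A} to $\ct^c\subset\ct^-_c$.
\end{proof}

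\begin{proof}[Proof of Corollary~\ref{cor:D}]
Each of these categories is $\ct^-_c$ for a weakly approximable $\ct$ with an enhancement. In each case $\ct^c$ has a unique enhancement. For schemes this is \cite[Theorem B]{CNS22} and \cite[Theorem 3.3.3]{CNS26}, for rings it is \cite[Corollary 3.3.2]{CNS26}, and for finite spectra it is Schwede's rigidity theorem \cite{Sch}, in the form \cite[Theorem 3.3.5]{CNS26}. Apply Theorem~\ref{thm:A}.
\end{proof}

\section{The remaining inclusions}\label{sec:sharp}

For each natural inclusion with $\ca$ not principal, we give an example where $\ca=\{0\}$ and $\cb$ has two enhancements. Fix a field $k$, put $L=k(s_1,\dots,s_4)$, and let $\partial_j=\partial/\partial s_j$.

\subsection{Two graded algebras}

Consider the following graded $L$-algebras, with zero differential:
\[
A_1=L\oplus L\e\oplus\bigoplus_{j\ge2}Lu_j,\qquad A_2=L\langle v_1,v_2,\dots\rangle\oplus L\e.
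\]
The degrees are $|\e|=-2$, $|u_j|=-2j$ and $|v_j|=-4$. In $A_1$ all products of elements of negative degree vanish. In $A_2$ we set $\e^2=\e v_j=v_j\e=0$.

\begin{lemma}\label{lem:vanish}
\begin{enumerate}
\item[\rm(i)] We have $\D(A_1)^{\mathrm{sb},b}=\{0\}$, and the $t$-structure restricts to $\D(A_1)^-_c$.
\item[\rm(ii)] We have $\D(A_2)^b_c=\{0\}$. The same holds for the free algebra $k\langle v_1,v_2,\dots\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero bounded above module $X$ over $A=A_i$ has a minimal semifree resolution $W\otimes_LA$. Here $W\cong H^*(X\Lotimes_AL)$ and $dW\subset W\otimes A^{<0}$. Let $w\neq0$ have top degree in $W$. All its multiples are cycles.

(i) If $X\in\D(A_1)^{\mathrm{sb}}$, then $W$ is bounded. The boundaries are the elements of $dW$, so $wu_j$ is not a boundary for $j\gg0$. Thus $X$ is unbounded. Since $A_1$ is finite-dimensional in each degree, its pseudo-compact modules are the bounded above modules with finite-dimensional cohomology in each degree. This gives the second assertion.

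(ii) If $X$ is pseudo-compact, then $W$ is finite-dimensional in each degree. Given $j\ge1$, choose a variable $v$ that does not occur in the differential of any generator of degree at least $|w|-4j-1$. Then $wv^j$ is not a boundary. Again $X$ is unbounded.
\end{proof}

\subsection{A second enhancement}

Let $A$ be $A_1$ or $A_2$, and put $\ct=\D(A)$.

\begin{construction}
Let $\cd$ be the dg category of semifree $A$-modules $P$, each equipped with an isomorphism of complexes
\[
\bar P:=P\otimes_AL\cong W_P\otimes_kL,
\]
where $W_P$ is a complex of $k$-vector spaces. The morphisms ignore this extra datum. Every complex of $L$-vector spaces has such a form, so $\cd$ is the standard $L$-linear enhancement of $\ct$.

For $g\in\Hom_L(\bar P,\bar Q)$ put $\partial_jg=(1\otimes\partial_j)g-g(1\otimes\partial_j)$. This is again $L$-linear. The operation $\partial_j$ is a $k$-linear derivation for composition, and it commutes with the differential. Since $\e$ is central and kills $A^{<0}$, there is also a closed map of $\cd$-bimodules of degree $-2$
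\[
\e\colon\Hom_L(\bar P,\bar Q)\longrightarrow\Hom_A(P,Q),\qquad g\longmapsto\bigl(P\to\bar P\xrightarrow{g}\bar Q\xrightarrow{\e}Q\bigr).
\]
Pull back the cup product $\partial_1\smile\cdots\smile\partial_4$ to $\cd$, and compose it with $\e$. This gives a normalized Hochschild cocycle of $\cd$ over $k$, of total degree $2$:
\[
m_4(f_1,f_2,f_3,f_4)=\pm\e\bigl(\partial_1\bar f_1\circ\partial_2\bar f_2\circ\partial_3\bar f_3\circ\partial_4\bar f_4\bigr).
\]
The sign is the Koszul sign of the cup product. The cocycle vanishes if one of its arguments is in the image of $\e$, so $m_4\circ m_4=0$. Hence adding $m_4$ to the differential and composition of $\cd$ gives a strictly unital $k$-linear $A_\infty$-category $\cd'$, with $m_3=0$.
\end{construction}

\begin{lemma}
The $A_\infty$-category $\cd'$ is pretriangulated, and is an enhancement of $\ct$.
\end{lemma}

\begin{proof}
This is the known fact that a triangulation depends only on $m_1$, $m_2$ and $m_3$; see \cite{RSV}. In detail, $H^*(\cd')=H^*(\cd)$ as graded categories, so the shifts agree. For a closed map $f\colon P\to Q$ of degree zero, form its cone in the $A_\infty$-modules over $\cd'$. The differential of this module involves $m_1$ and $m_2$, and its binary action involves $m_2$ and $m_3$. So its cohomology, as a module over $H^*(\cd)$, is the same as for $\cd$, and so are the maps induced by the standard triangle. That cohomology is represented by the usual cone of $f$. By the Yoneda lemma, the usual triangle on $f$ is distinguished for $\cd'$.
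\end{proof}

\subsection{Comparing the two enhancements}

Call $X\in\ct$ a \emph{test object} if $\End_\ct(X)=L$ and there is a map $A\to X$ that is bijective on $H^i$ for all $i\ge-2$. Both $A$ and $\tau^{\ge-2}A=L\oplus L\e$ are test objects. For $A=A_2$ we also need
\[
X_\infty=\mathrm{cone}\Bigl(\bigoplus_j\Sigma^4A\xrightarrow{(v_j)}A\Bigr).
\]
Its cohomology is $L$ in degree $0$, $L\e$ in degree $-2$, and is otherwise concentrated in degree $-7$. It follows that $\End(X_\infty)=H^0(X_\infty)=L$. So $X_\infty$ is a test object, and it lies in $\tsbb$.

\begin{prop}\label{prop:different}
Let $\cb\subset\ct$ be a triangulated subcategory containing a test object $X$. Assume that $X=A$ or that $\cb\subset\ct^+$. Then the enhancements of $\cb$ induced by $\cd$ and $\cd'$ are inequivalent, even as stable $\infty$-categories.
\end{prop}

\begin{proof}
Suppose that $\Phi$ is an equivalence from the first to the second, and put $Y=\Phi^{-1}(X)$. Then $\End(Y)$ is a field. We claim that it consists of the scalars $L$.

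Let $\mathfrak{Z}$ be the ring of natural endomorphisms of $\mathrm{id}_\cb$ that commute with $\Sigma$. It surjects onto $\End(X)$. Since $\Phi$ induces an autoequivalence of $\cb$, it also surjects onto $\End(Y)$. There is a nonzero map $\Sigma^jX\to Y$ for some $j$. This is clear if $X=A$; otherwise map $H^0(X)=L$ into the lowest cohomology of $Y$. If $z\in\mathfrak{Z}$ acts on $X$ by $\lambda\in L$, then $z-\lambda$ kills this map. It is therefore zero in the field $\End(Y)$, which proves the claim.

Since $\cd$ is $L$-linear, the map of ring spectra $\tau^{\le0}\REnd_\cd(Y)\to\End(Y)$ has a section. Hence so does $\tau^{\le0}\REnd_{\cd'}(X)\to L$. The additive functor $\tau^{\ge-2}$, on the stable $\infty$-category defined by $\cd'$, gives maps of ring spectra
\[
\tau^{\le0}\REnd_{\cd'}(X)\longrightarrow\tau^{\le0}\REnd_{\cd'}(\tau^{\ge-2}A)\longleftarrow\REnd_{\cd'}(A).
\]
Both are bijective on $H^0$. The second identifies the middle term with $A'=\tau^{\ge-2}\REnd_{\cd'}(A)$. This is the $A_\infty$-algebra $L\oplus L\e$ with $m_4=\pm\eta\e$, where
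\[
\eta(a_1,a_2,a_3,a_4)=\partial_1a_1\,\partial_2a_2\,\partial_3a_3\,\partial_4a_4.
\]

We have obtained a section $L\to A'$ of ring spectra. Restrict it to the spherical monoid ring of the monomials in $s_1,\dots,s_4$, and extend scalars to $k$. The result is a $k$-linear $A_\infty$-morphism $k[s_1,\dots,s_4]\to A'$ that lifts the inclusion into $L$. Its third component shows that $\eta$ is a Hochschild coboundary on $k[s_1,\dots,s_4]$. The antisymmetrization of a coboundary with values in a symmetric bimodule is zero. But the antisymmetrization of $\eta$ takes the value $1$ at $(s_1,s_2,s_3,s_4)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $\ca$ is principal, then so is $\cb$, and Theorem~\ref{thm:A} applies. Suppose that $\ca$ is not principal. Let $k$ be a residue field of the ground ring, or any field in the nonlinear case. Proposition~\ref{prop:different} applies to every principal $\cb$, with $X=A$ or $X=\tau^{\ge-2}A$. It also applies to $\cb=\ct^b_c$ for $A_1$, with $X=\tau^{\ge-2}A$, and to $\cb=\tsbb$ for $A_2$, with $X=X_\infty$.

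Take $A=A_2$ if $\ca=\ct^b_c$ or $\cb=\tsbb$, and $A=A_1$ otherwise. By Lemma~\ref{lem:vanish} we have $\ca=\{0\}$, which has a unique enhancement, whereas $\cb$ has at least two.
\end{proof}

\begin{remark}
The category $\D(A_1)$ is coherent. So the exclusion of $\ca=\ct^{c,b}$ and $\ca=\tsbb$ in assumption (a) is necessary.
\end{remark}

\section{The orthogonality hypothesis}\label{sec:orth}

We now prove Theorem~\ref{thm:C}. Section~\ref{sub:ring} provides a way to enlarge $\ct^c$ without changing $\ct^b_c$. Section~\ref{sub:linear} constructs a category with a unique enhancement, in which two linear structures are exchanged by a symmetry. In Section~\ref{sub:example} we enlarge its compact objects so as to break that symmetry. Throughout, $k=\mathbb{F}_2$ and $\otimes$ means $\otimes_k$.

\subsection{An auxiliary ring}\label{sub:ring}

\begin{prop}\label{prop:ring}
There are a right coherent $k$-algebra $R$ and a finitely presented module $M$ with the following properties. Put $S=\End_R(R\oplus M)$, and let $e\in S$ be the projection onto $R$.
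\begin{enumerate}
\item[\rm(i)] The functor $\RHom_R(R\oplus M,-)$ takes $\D(R)^b_c$ into $\D(S)^c$.
\item[\rm(ii)] If $Y\in\D(S)^b_c$ and $Ye=0$, then $Y=0$.
\item[\rm(iii)] $S/SeS=k$.
\item[\rm(iv)] The centre of $R$ is $k$, and $\HH^3(R)=0$.
\end{enumerate}
\end{prop}

\begin{construction}
Let $V$ have basis $v_1,v_2,\dots$ in degree $-4$, and let $\Lambda$ be the free algebra on $V$. Put $\Gamma=\Lambda[d]/(d^2)$, with $d$ central of degree $1$. A graded $\Gamma$-module is the same thing as a dg $\Lambda$-module, and free $\Gamma$-modules are acyclic.

Let $R$ be generated by symbols $[i,a]$, for $i\in\ZZ$ and homogeneous $a\in\Gamma$. They are linear in $a$ and satisfy
\[
[i,1]=1,\qquad[i,a]\,[i+|a|,b]=[i,ab].
\]
For an $R$-module $Y$, let $\fU Y$ be the graded $\Gamma$-module with a copy of $Y$ in every degree, where $a$ acts on the $i$-th copy through $[i,a]$. The exact functor $\fU$ has the left adjoint
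\[
\fF N=\Bigl(\bigoplus_iN^i\otimes R\Bigr)\Big/\bigl(na\otimes r-n\otimes[i,a]r:\ n\in N^i\bigr),
\]
which takes every shift of $\Gamma$ to $R$. Set $M=\fF\Lambda$, where $\Lambda=\Gamma/d\Gamma$.
\end{construction}

The next lemma is a normal form and Mayer--Vietoris argument, of the kind familiar from Bergman's work \cite{Be1,Be2}.

\begin{lemma}\label{lem:normal}
The functor $\fF$ is exact, and $\fU\fF N$ is the direct sum of $N$ and a free module. For every $R$-module $Y$ there is a natural exact sequence
\begin{equation}\label{eq:MV}
0\longrightarrow\bigoplus_{i\ne0}Y\otimes R\longrightarrow\fF\fU Y\longrightarrow Y\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
A \emph{letter} is a symbol $[i,a]$ with $a\ne1$ a nonzero monomial. Its source is $i$ and its target is $i+|a|$. A word is \emph{reduced} if the target of each letter differs from the source of the next. The reduced words form a basis of $R$ by the diamond lemma, since the only ambiguities are resolved by associativity in $\Gamma$.

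Let $W_{p,q}$ be spanned by the nonempty reduced words whose first source is not $p$ and whose last target is not $q$, together with $1$ when $p\ne q$. Fix $i$ and $j$. From a reduced word, split off the first letter if its source is $i$, and the last letter if its target is $j$. This shows that the maps $a\mapsto[i,a]$ and $a\otimes w\otimes b\mapsto[i,a]w[q,b]$ give an isomorphism
\[
\Gamma^{j-i}\oplus\bigoplus_{p,q}\Gamma^{p-i}\otimes W_{p,q}\otimes\Gamma^{j-q}\cong R.
\]
It is compatible with the actions of $\Gamma$ on both sides. Hence $\fU\fF N\cong N\oplus\bigoplus_{p,q}N^p\otimes W_{p,q}\otimes\Gamma(-q)$, naturally in $N$. This proves the first two assertions.

Write $y_i$ for the copy of $y\in Y$ in degree $i$. On the $i$-th summand, the first map of \eqref{eq:MV} is $y\otimes r\mapsto(y_i-y_0)\otimes r$. Its cokernel is $Y\otimes_RR=Y$. To see that it is injective, let $\Omega$ be the free $R$-bimodule on symbols $n_i$ for $i\ne0$, and put $n_0=0$. The rule $\delta[i,a]=[i,a]n_{i+|a|}-n_i[i,a]$ respects the relations, and so defines a derivation $\delta\colon R\to\Omega$. Then $y_i\otimes r\mapsto y\otimes(n_ir+\delta r)$ is a well-defined $k$-linear left inverse
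\[
\fF\fU Y\longrightarrow Y\otimes_R\Omega=\bigoplus_{i\ne0}Y\otimes R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
Apply $\fF$ to the exact complex $\cdots\xrightarrow{d}\Gamma(-1)\xrightarrow{d}\Gamma\xrightarrow{d}\Gamma(1)\xrightarrow{d}\cdots$. We get an exact complex $\mathcal{P}$ of free modules of rank one, whose nonpositive part resolves $M$. By adjunction $\Hom_R(\mathcal{P},Y)=\fU Y$. Thus
\[
\Hom_R(M,Y)=Z^0(\fU Y),\qquad\Ext_R^j(M,Y)=H^j(\fU Y)\quad(j>0).
\]
By Lemma~\ref{lem:normal}, $\fU R$ is acyclic and $\fU M\simeq\Lambda$. Hence $\Ext^{>0}_R(M,R\oplus M)=0$. The endomorphisms of $M$ that factor through a free module are the boundaries in $Z^0(\fU M)$. So $S/SeS=\Lambda^0=k$, which is (iii).

(i) Let $N$ be a finitely presented graded $\Gamma$-module. A first syzygy of $N$ in a finitely generated free module is graded free of finite rank over the free algebra $\Lambda$. A nonzero element of top degree in it is a cycle and belongs to a basis. By induction, the syzygy is a finite extension of shifts of $\Lambda$. The sequences $0\to\Lambda(j-1)\to\Gamma(j)\to\Lambda(j)\to0$ now show that $\fF N$ lies in the thick subcategory $\mathscr{M}\subset\D(R)$ generated by $R\oplus M$.

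Let $Y$ be a finitely presented $R$-module. The first map of \eqref{eq:MV} is a filtered colimit of maps $W\otimes R\to\fF N$, where $W\subset\bigoplus_{i\ne0}Y$ is a finite-dimensional subspace and $N$ is a finitely presented module mapping to $\fU Y$. Each of these maps is injective, since its composite to $\fF\fU Y$ is. So their cokernels lie in $\mathscr{M}$. Being finitely presented, $Y$ is a summand of one of these cokernels. It follows that every finitely presented module is pseudo-compact. Thus $R$ is right coherent and $\D(R)^b_c=\mathscr{M}$. This proves (i).

(ii) Represent $Y$ by $\Hom_R(R\oplus M,Q)$, where $Q$ is a bounded above complex of finite sums of copies of $R\oplus M$. The complex $Q=Ye$ is acyclic. Form the dg $\Lambda$-module $\Theta=\Tot^\oplus\fU Q$. Each $\fU Q^p$ is quasi-isomorphic to a finite sum of copies of $\Lambda$, so $\Theta$ is pseudo-compact. For the same reason, $\Theta$ is quasi-isomorphic to the total complex of the truncations $\tau^{\le0}\fU Q^p$.

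The latter has the subcomplex $Z^0(\fU Q)=\Hom_R(M,Q)$. The quotient comes from a double complex that is bounded above in both directions and whose rows are copies of $Q$, so it is acyclic. Therefore $H^*(\Theta)=H^*\Hom_R(M,Q)=H^*(Y)$, which is bounded. By Lemma~\ref{lem:vanish}(ii) it is zero.

(iv) Given a central $r$, choose $i$ far from all the sources and targets that occur in $r$. Comparing the reduced words in $[i,d]r=r[i,d]$ gives $r\in k$.

Put $\mathcal{X}=\fU R$. It is an object of the abelian category $\mathscr{C}$ of graded $R$-$\Gamma$-bimodules. For $Y=R$, the first term of \eqref{eq:MV} is a free bimodule. Since $\fF$ and $\fU$ are exact, we get $\HH^3(R)=\Ext^3_{\mathscr{C}}(\mathcal{X},\mathcal{X})$. Now use the exact sequence
\[
0\longrightarrow\mathcal{X}\otimes V\otimes\Lambda\longrightarrow\mathcal{X}\otimes\Lambda\longrightarrow\mathcal{X}\longrightarrow0.
\]
If $\mathcal{Y}$ is a complex of free left $R$-modules and $j\ge1$, then $\Ext^j_{\mathscr{C}}(\mathcal{Y}\otimes\Lambda,\mathcal{X})$ is the group of homotopy classes of maps $\mathcal{Y}\to\Sigma^j\mathcal{X}$. Since $\mathcal{X}\otimes V$ is a sum of copies of $\Sigma^4\mathcal{X}$, it suffices to show that $\Hom_{\mathbf{K}}(\mathcal{X},\Sigma^j\mathcal{X})=0$ for $j=3$ and $j=-2$.

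The acyclic complex $\mathcal{X}$ is the $R$-dual of $\mathcal{P}$, so $\mathcal{P}$ is a complete resolution of $M$. The usual description of Tate cohomology \cite{Bu} gives
\[
\Hom_{\mathbf{K}}(\mathcal{X},\Sigma^j\mathcal{X})\cong\Hom_{\mathbf{K}}(\mathcal{P},\Sigma^j\mathcal{P})\cong H^j\Hom_R(\mathcal{P},M)=\Lambda^j.
\]
This vanishes unless $j$ is divisible by $4$.
\end{proof}

\subsection{Two linear structures}\label{sub:linear}

Let $\KK=k[x]/(x^2)$, and consider the commutative dg algebras
\[
C=\KK\Lotimes_{k[x]}\KK,\qquad X_0=k\Lotimes_{k[x]}\KK,\qquad X_1=\KK\Lotimes_{k[x]}k.
\]
The left and right factors give maps $\iota_0,\iota_1\colon\KK\to C$, which agree on $H^0$. Through $\iota_0$ we have $C\simeq\KK[\theta]/(\theta^2)$, with $|\theta|=-1$. Both $C$-algebras $X_\lambda$ have cohomology $H^*(C)/(x)=k\oplus k\theta$. As a $\KK$-module through $\iota_\mu$, however,
\begin{equation}\label{eq:X}
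X_\lambda\simeq\begin{cases}k\oplus\Sigma k&\text{if }\mu=\lambda,\\ \mathrm{cone}(x\colon\KK\to\KK)&\text{if }\mu\ne\lambda.\end{cases}
\end{equation}
The second of these is perfect and the first is not. In particular $X_0\not\cong X_1$ in $\D(C)$.

A $C$-module with cohomology $k$ in each of the degrees $0$ and $-1$ is determined by a class in $\Ext^2_C(k,k)=\Ext^2_\KK(k,k)\oplus\Ext^2_{k[\theta]/(\theta^2)}(k,k)=k\oplus k$. The second coordinate records the action of $\theta$. Since $k$ has two elements, $X_0$ and $X_1$ are the only modules with cohomology $H^*(C)/(x)$.

Put
\[
E=\tau^{\le0}\REnd_C(C\oplus X_0\oplus X_1).
\]
This is a connective $C$-algebra with finite-dimensional total cohomology. Both $\iota_0$ and $\iota_1$ induce the same $\KK$-linear structure on the derived category of any $C$-algebra.

\begin{prop}\label{prop:unique}
The categories $\D(E\otimes R)^c$ and $\D(E\otimes R)^b_c$ have unique $\KK$-linear enhancements.
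\end{prop}

\begin{proof}
By Remark~\ref{rmk:bc} it is enough to treat the first category. Let $\bS$ be a $\KK$-linear enhancement of it. Write $P$, $P_0$, $P_1$ for the summands of the free module that correspond to $C$, $X_0$, $X_1$. In this proof $C$ is a $\KK$-algebra through $\iota_0$.

The algebra $\REnd_\bS(P)$ has cohomology $H^*(C)\otimes R$. This is free over $\KK$ and lies in degrees $0$ and $-1$. So the only higher operation in a minimal model is $m_3$. Its class lies in $\HH^3_\KK(\KK\otimes R)=\KK\otimes\HH^3(R)=0$. Hence $\REnd_\bS(P)\simeq C\otimes R$, by an equivalence that is the identity on cohomology. We obtain a $\KK$-linear functor $\fY=\map_\bS(P,-)$ from $\bS$ to dg modules over $C\otimes R$. By (P2) it takes values in $\D(C\otimes R)^b_c$.

The module $\fY P_\lambda$ has cohomology $H^*(X_\lambda)\otimes R$. It is determined by a class in $\Ext^2_C(k,k)\otimes R$. Each $r\in R$ gives an endomorphism of $P_\lambda$, which acts on this cohomology by left multiplication. So the class commutes with $R$, and it lies in $\Ext^2_C(k,k)\otimes1$ because $R$ has centre $k$. Therefore $\fY P_\lambda$ is isomorphic to $X_0\otimes R$ or to $X_1\otimes R$.

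Maps $X\to Y$ between bounded pseudo-compact objects are the same as natural transformations between the functors they represent on compact objects. Indeed, if $X_m$ is a Cauchy sequence with homotopy colimit $X$, each system $\Hom(X_m,\Sigma^jY)$ is eventually constant, so both groups are $\lim\Hom(X_m,Y)$. Thus, for $Q,Q'\in\bS$, the group $\Hom(\fY Q,\fY Q')$ is the group of natural transformations $\Hom(-,Q)\to\Hom(-,Q')$ on the thick subcategory generated by $P$. These groups, their composition, and the maps into them from $\Hom(Q,Q')$ do not depend on $\bS$.

Comparison with the standard enhancement now gives two facts. First, $\fY P_0\not\cong\fY P_1$, so
\[
\fY(P\oplus P_0\oplus P_1)\cong(C\oplus X_0\oplus X_1)\otimes R.
\]
Second, $\fY$ is bijective on the endomorphisms of $P\oplus P_0\oplus P_1$ in all degrees $\le0$. Together they give an equivalence of $\KK$-algebras $\REnd_\bS(P\oplus P_0\oplus P_1)\simeq E\otimes R$. Hence $\bS$ is equivalent to the standard enhancement.
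\end{proof}

\subsection{The example}\label{sub:example}

Let $e_0\in E$ be the projection onto $X_0$, and put $B=e_0Ee_0$. Define
\[
f=1\otimes e+e_0\otimes(1-e),\qquad A=f(E\otimes S)f,\qquad\ct=\D(A).
\]
The $C$-algebra $A$ is connective with bounded cohomology. So $\ct$ is weakly approximable and $\ct^c\subset\ct^b_c$. The functor $q\colon\ct\to\D(E\otimes R)$ given by $qY=Y(1\otimes e)$ has the fully faithful right adjoint
\[
\rho N=\RHom_R(R\oplus M,N)f.
\]

\begin{lemma}\label{lem:same}
The functors $q$ and $\rho$ restrict to inverse $\KK$-linear equivalences between $\ct^b_c$ and $\D(E\otimes R)^b_c$.
\end{lemma}

\begin{proof}
The module $qA=(E\otimes R)\oplus(e_0E\otimes M)$ is pseudo-compact. By (P1), $q$ preserves pseudo-compact objects, and it clearly preserves bounded ones.

We next show that $(E\otimes S)f$ is pseudo-compact over $A$. Consider the multiplication maps
\[
I=Ee_0\Lotimes_Be_0E\longrightarrow E,\qquad J=Se\Lotimes_ReS\longrightarrow S.
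\]
Their cones are killed by $e_0$ and $e$ respectively, so the tensor product of the cones is killed by $f$. Hence $(E\otimes S)f$ is an iterated cone of $(I\otimes S)f$, $(E\otimes J)f$ and $(I\otimes J)f$. These three modules are
\[
(E\otimes S)g\Lotimes_{gAg}gA\qquad\text{for }g=e_0\otimes1,\ 1\otimes e,\ e_0\otimes e.
\]
They are pseudo-compact by (P1) and (P2).

If $N\in\D(E\otimes R)^b_c$, then $\RHom_R(R\oplus M,N)$ is perfect over $S$ by Proposition~\ref{prop:ring}(i). It is therefore bounded and pseudo-compact over $E\otimes S$. By the previous paragraph and (P1), $\rho N\in\ct^b_c$.

The cone of the unit of the adjunction is killed by $q$. So it remains to show that $Y\in\ct^b_c$ and $qY=0$ imply $Y=0$. The module $A(e_0\otimes1)$ is perfect over $S$, so $Y(e_0\otimes1)\in\D(S)^b_c$. It is killed by $e$, and hence vanishes by Proposition~\ref{prop:ring}(ii). Thus $Y=Yf=0$.
\end{proof}

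\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:unique} and Lemma~\ref{lem:same}, $\ct^b_c$ has a unique $\KK$-linear enhancement. Let $\bT_\mu$ be the standard enhancement of $\ct$, made $\KK$-linear through $\iota_\mu$. By Theorem~\ref{thm:A}, it suffices to show that $\bT_0\not\simeq\bT_1$.

We first describe $\ker q$ intrinsically. By Lemma~\ref{lem:same}, an object $Y\in\ct^-_c$ lies in ${}^\perp(\ct^b_c)$ exactly when $qY$ is left orthogonal to $\D(E\otimes R)^b_c$. The truncations of $qY$ are pseudo-compact, by (P2) and the coherence of $R$. So this happens exactly when $qY=0$. Moreover, $\ker q$ is generated by the cone of $qA\Lotimes_{E\otimes R}(1\otimes e)A\to A$, which is pseudo-compact. Thus $\ker q$ is the localizing subcategory generated by ${}^\perp(\ct^b_c)\cap\ct^-_c$. Every autoequivalence of $\ct$ preserves it.

Let $\bar S$ be the derived quotient of $S$ by $e$. It is a connective dg $k$-algebra with $H^0(\bar S)=S/SeS=k$. The category $\ker q$ is the quotient of $\ct$ by the localizing subcategory generated by $(1\otimes e)A$. Induction embeds this quotient in $\D(E\otimes\bar S)$, and takes $A$ to $e_0E\otimes\bar S$. Therefore
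\[
\ker q\simeq\D(B\otimes\bar S),
\]
compatibly with the $C$-linear enhancements.

The ring $H^0(B\otimes\bar S)=\End(X_0)$ is local, since it is finite-dimensional and $X_0$ is indecomposable. Hence an indecomposable compact module with no positive self-extensions is a shift of the free module. To see this, suppose that a minimal semifree model has generators in more than one degree. Project onto a generator of lowest degree, and map it to a generator of highest degree. This is a self-map of positive degree, and it is nonzero after tensoring with the residue field.

An equivalence $\bT_0\simeq\bT_1$ would therefore preserve the free $B\otimes\bar S$-module up to shift. Taking derived endomorphisms, the two $\KK$-module structures on $B\otimes\bar S$ would be isomorphic in $\D(\KK)$.

But multiplication gives a map of $C$-algebras $X_0\to B$, and evaluation at $1$ is a retraction of $C$-modules. Through $\iota_0$, the action of $\KK$ on $B\otimes\bar S$ factors through $k\to X_0$, so this module is a sum of shifts of $k$. Through $\iota_1$, it has the summand $\mathrm{cone}(x\colon\KK\to\KK)$ by \eqref{eq:X}, whose truncation triangle does not split. The two modules are not isomorphic, so $\bT_0\not\simeq\bT_1$.
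\end{proof}

\end{document}
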